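\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dom}{\mathrm D}
\newcommand{\ii}{\mathrm i}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\be}{\mathbf e}
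\newcommand{\bn}{\mathbf n}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\title{An Index Formula for Unbounded Nonlocal Operators in Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elliptic equation of order $2m$ with nonlocal boundary conditions in a bounded plane domain $G$ defines an unbounded operator in $L_2(G)$ on generalized solutions from $W_2^s(G)$. The index of this operator is calculated for every $0\le s<2m$. The nonlocal terms need not be small or vanish at the conjugation points, and the boundary operators need not form a normal system. As a consequence, necessary and sufficient conditions for a nonlocal perturbation to preserve the index are obtained.
\end{abstract}

\section*{Introduction}

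Elliptic problems whose boundary conditions link the values of a solution at different points go back to T.~Carleman~\cite{Carleman} and to A.~V.~Bitsadze and A.~A.~Samarskii~\cite{BS}. When the support of the nonlocal terms reaches the boundary, solutions develop singularities at the points of conjugation of the boundary conditions. A.~L.~Skubachevskii~\cite{Sk86,Sk90,Sk91} built the Fredholm theory of such problems in the weighted spaces of V.~A.~Kondrat'ev~\cite{Kon}. He showed that nonlocal terms supported away from the conjugation points have no effect on the index in these spaces.

The unbounded operator $\bP$ in $L_2(G)$, defined on generalized solutions from $W_2^m(G)$, behaves differently. P.~L.~Gurevich established its Fredholm property~\cite{GurGen}. In~\cite{GurSt}, for boundary conditions of order at most $m-1$, he proved that its index is unchanged by lower-order terms in the equation. He proved the same for nonlocal perturbations that vanish to a prescribed order at the conjugation points, assuming that the local boundary operators form a normal system. He then found examples in which an arbitrarily small nonvanishing perturbation lowers the index~\cite{GurIn}; see also the monograph~\cite{GurBook}. These results leave open what the index is and exactly which perturbations preserve it.

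In this paper, we answer both questions. We allow boundary conditions of any order up to $2m-1$ and solutions from $W_2^s(G)$ with any real $0\le s<2m$. For a normal system and $N$ conjugation points, the main result (Theorem~\ref{thMain}) reads
$$
\ind\bP=\nu-w+\frac{N\ell(\ell+1)}2-\dim V,\qquad \ell=\lfloor s\rfloor .
$$
Here $w$ is a winding number formed from the Lopatinskii determinants and the characteristic determinant of the model problem. The term $\nu$ counts eigenvalues of the model Dirichlet problem, and $\dim V$ is the number of independent compatibility conditions at the conjugation points. Without normality, the last term is expressed through the defect of the boundary operator.

It follows (Theorem~\ref{thStab}) that, for boundary conditions $(\bB+t\bC)u=0$, the index is independent of $t\in\mathbb C$ if and only if both the characteristic determinant and the defect are. This contains the stability theorem of~\cite{GurSt}. We also describe stability under small perturbations and find the exact indices in the examples of~\cite{GurIn}.

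In Sec.~\ref{secW}, we calculate the index in weighted spaces by deforming the problem to the Dirichlet problem for $\Delta^m$. In Sec.~\ref{secP}, we pass to $\bP$. As in~\cite{GurSt}, we take the right-hand side in a weighted space and split off Taylor polynomials. The additional step is to keep these polynomials both in the solution and in the boundary data, so that the remaining contribution to the index is the defect of a bounded operator. Perturbations are treated in Sec.~\ref{secPert}.

Index formulas in terms of winding numbers are classical for local problems in smooth plane domains~\cite{Vol}. The index of the Bitsadze--Samarskii problem for harmonic functions was studied by K.~Yu.~Kishkis~\cite{Kis}. The closest predecessor of Sec.~\ref{secW} is the work of A.~P.~Soldatov~\cite{Sol}, who used function theory to obtain an index formula in weighted spaces for local and nonlocal problems for systems with constant, and only leading, coefficients. The dependence of the index on the weight was found in~\cite{GurAs}. For the role of polynomials in local corner problems, see~\cite{Kon,Dauge}. We know of no earlier general formula for $\ind\bP$.

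\section{Nonlocal Problems in Plane Domains}

\subsection{Statement of the problem}

We use the setting of~\cite{GurSt,GurSm}. Let $G\subset\mathbb R^2$ be a bounded domain lying on one side of its boundary, and let $\cK=\{g_1,\dots,g_N\}\subset\partial G$. Suppose that $\partial G\setminus\cK$ consists of disjoint open $C^\infty$ arcs $\Gamma_1,\dots,\Gamma_N$. The arc $\Gamma_i$ is oriented from a point $g_{i1}\in\cK$ to a different point $g_{i2}\in\cK$. Its unit tangent is $\be$, and its inward unit normal is $\bn$. In suitable polar coordinates centered at $g_j$, the domain coincides near $g_j$ with an angle $K_j=\{|\omega|<\omega_j\}$, $0<\omega_j<\pi$, with sides $\gamma_{j1},\gamma_{j2}$. Thus the $2N$ sides correspond to the $2N$ ends of the arcs. We write $\cO_\delta(\cdot)$ for a $\delta$-neighborhood and put $G_\rho=\{y\in G:\dist(y,\partial G)>\rho\}$.

Let $W^s=W_2^s$ be the Sobolev--Slobodetskii spaces. Let $W^{2m}_{\rm loc}$ consist of the functions belonging to $W^{2m}(G\setminus\overline{\cO_\delta(\cK)})$ for all $\delta>0$. The Kondrat'ev space $H_a^k(G)$ has the norm
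$$
\|u\|_{H_a^k(G)}^2=\sum_{|\alpha|\le k}\int_G \dist(y,\cK)^{2(a+|\alpha|-k)}|\partial^\alpha u|^2\,dy,
$$
and $H_a^{k-1/2}(\Gamma_i)$ is its trace space. The spaces on $K_j$ and $\gamma_{j\sigma}$ are defined likewise.

Let $\bA$ and $B_{i\mu}$ ($i=1,\dots,N$; $\mu=1,\dots,m$) be differential operators of orders $2m$ and $m_{i\mu}\le2m-1$ with complex $C^\infty$ coefficients. Put $\bB^0_{i\mu}u=B_{i\mu}u|_{\Gamma_i}$. The principal symbols $A(y,\xi)$ and $B_{i\mu}(y,\xi)$ are obtained by replacing $\partial/\partial y_k$ with $\xi_k$.

\begin{condition}\label{cEll}
The operator $\bA$ is properly elliptic on $\overline G$, and each system $\{B_{i\mu}\}_{\mu=1}^m$ satisfies the Lopatinskii condition on $\overline{\Gamma_i}$.
\end{condition}

For $y\in\overline{\Gamma_i}$, let $A^\pm(y,\tau)$ be the monic polynomial of degree $m$ whose roots are the roots of $A(y,\be+\tau\bn)$ with $\pm\Im\tau>0$. Define matrices $R^\pm(y)$ and their determinants by
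\begin{equation}\label{eqR}
B_{i\mu}(y,\be+\tau\bn)\equiv\sum_{q=1}^mR^\pm_{\mu q}(y)\tau^{q-1}\pmod{A^\pm},\qquad \delta_i^\pm(y)=\det R^\pm(y).
\end{equation}
The Lopatinskii condition says that $\delta_i^+\delta_i^-\ne0$ on $\overline{\Gamma_i}$. We call $\bB^0$ \emph{normal} if, for each $i$, the orders $m_{i\mu}$ are distinct and $B_{i\mu}(y,\bn)\ne0$ on $\overline{\Gamma_i}$. Normality is assumed only where stated.

The nonlocal terms are of two kinds. The operator $\bB^1_{i\mu}$ is a finite sum of terms
\begin{equation}\label{eqB1}
\big(B(y,\partial)(\zeta u)\big)(\Omega(y)),\qquad y\in\Gamma_i\cap\cO_\varepsilon(g_j),
\end{equation}
extended by zero to $\Gamma_i$. Here $\varepsilon$ is small, $g_j$ is an end of $\Gamma_i$, and $B$ is a differential operator of order at most $m_{i\mu}$ with smooth coefficients. The map $\Omega$ takes $g_j$ to some $g_k$. In local coordinates, it is a rotation composed with a homothety, and it takes the side in question into the open angle $K_k$. The smooth function $\zeta$ equals $1$ near $\cK$, and its support is so small that~\eqref{eqB1} vanishes near $|y-g_j|=\varepsilon$.

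The linear operators $\bB^2_{i\mu}$ are subject only to the following condition.

\begin{condition}\label{cB2}
For some $\varkappa_1>\varkappa_2>0$ and $\rho>0$,
\begin{align*}
\|\bB^2_{i\mu}u\|_{W^{2m-m_{i\mu}-1/2}(\Gamma_i)}&\le c\|u\|_{W^{2m}(G\setminus\overline{\cO_{\varkappa_1}(\cK)})},\\
\|\bB^2_{i\mu}u\|_{W^{2m-m_{i\mu}-1/2}(\Gamma_i\setminus\overline{\cO_{\varkappa_2}(\cK)})}&\le c\|u\|_{W^{2m}(G_\rho)}.
\end{align*}
\end{condition}

Conditions~\ref{cEll} and~\ref{cB2} are in force everywhere below, and we take $G\setminus\overline{\cO_{\varkappa_1}(\cK)}$ to be nonempty. Put $\bB^k=\{\bB^k_{i\mu}\}$ and $\bB=\bB^0+\bB^1+\bB^2$. For $0\le s<2m$, define the operator $\bP$ in $L_2(G)$ by
$$
\bP u=\bA u,\qquad \Dom(\bP)=\{u\in W^s(G)\cap W^{2m}_{\rm loc}:\ \bA u\in L_2(G),\ \bB u=0\}.
$$
For integer $s$, these are the generalized solutions of~\cite{GurSm}. For $s=m$ and $m_{i\mu}\le m-1$, this is the operator of~\cite{GurSt}, by Lemma~1.1 of that paper. An operator is \emph{Fredholm} if it is closed, its kernel is finite-dimensional, and its range $\cR$ is closed and of finite codimension. Its index is $\dim\ker-\codim\cR$.

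We label the weighted spaces by $\beta=2m-1-a$:
$$
E_\beta=H_a^{2m}(G),\qquad F_\beta=\prod_{i,\mu}H_a^{2m-m_{i\mu}-1/2}(\Gamma_i),\qquad \cH_\beta=H_a^0(G)\times F_\beta .
$$
These spaces decrease as $\beta$ grows, and the embeddings are dense. Near $g_j$, the powers $r^z$, $r^{z-2m}$, and $r^{z-m_{i\mu}}$ belong to $H_a^{2m}$, $H_a^0$, and $H_a^{2m-m_{i\mu}-1/2}$, respectively, exactly when $\Re z>\beta$. We also put
$$
\cW=\prod_{i,\mu}W^{2m-m_{i\mu}-1/2}(\Gamma_i),\qquad \bL=\{\bA,\bB^0+\bB^1\},
$$
and denote the bounded operator $\bL:E_\beta\to\cH_\beta$ by $\bL_\beta$.

\subsection{Model problems and their determinants}

Keep only the principal parts in $\bL$, and freeze their coefficients at the points of $\cK$. This gives the model operator
$$
\cL U=\{\mathcal A_jU_j,\ \mathcal B_{j\sigma\mu}U\},\qquad U=(U_1,\dots,U_N),
$$
where $U_j$ is defined on $K_j$ and $\mathcal B_{j\sigma\mu}U$ on $\gamma_{j\sigma}$. The order of $\mathcal B_{j\sigma\mu}$ is denoted by $m_{j\sigma\mu}$. The discarded terms either have lower order or have coefficients vanishing on $\cK$. Therefore,
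\begin{equation}\label{eqGain}
\text{near $\cK$, the difference $\bL-\cL$ is bounded from $E_\beta$ to $\cH_{\beta+1}$.}
\end{equation}
Fix a smooth function $\eta$ equal to $1$ near $\cK$ and having small support in $\cO_{\varkappa_2}(\cK)$. Multiplication by $\eta$ transfers functions between $G$ and the angles.

Applying $\cL$ to $U_j=r^z\varphi_j(\omega)$ and setting $r=1$, we obtain an entire operator function
$$
\tilde\cL(z)=\{\tilde{\mathcal A}_j(z),\tilde{\mathcal B}_{j\sigma\mu}(z)\}:\ \prod_jW^{2m}(-\omega_j,\omega_j)\to\prod_j\big(L_2(-\omega_j,\omega_j)\times\mathbb C^{2m}\big).
$$
In the notation of~\cite{GurSt}, $z=\ii\lambda$. Each $\tilde{\mathcal A}_j(z)$ is an ordinary differential operator of order $2m$ whose leading coefficient is nonzero and independent of $z$. Hence the space
$$
\mathcal N(z)=\{U=(r^z\varphi_j):\ \mathcal A_jU_j=0,\ j=1,\dots,N\}
$$
has dimension $2mN$. We use the Cauchy data of the $\varphi_j$ at $\omega=0$ as coordinates in it. Let $\mathcal M(z)$ be the matrix of the map $U\mapsto\{\mathcal B_{j\sigma\mu}U|_{r=1}\}$ on $\mathcal N(z)$. The \emph{characteristic determinant} is the entire function
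$$
\Theta(z)=\det\mathcal M(z).
$$
Let $\Theta^D$ be the same determinant for $\bA$ with the local Dirichlet conditions $\partial_\bn^{\mu-1}u|_{\Gamma_i}=0$, and put
$$
h(z)=\Theta(z)/\Theta^D(z).
$$
This ratio can be computed in any basis of $\mathcal N(z)$.

The map taking $\varphi$ to $\{\tilde{\mathcal A}_j(z)\varphi_j\}$ together with the Cauchy data is an isomorphism, holomorphic in $z$. Composing $\tilde\cL(z)$ with its inverse gives a block triangular operator with diagonal blocks $I$ and $\mathcal M(z)$. Thus the eigenvalues of $\tilde\cL$ are the zeros of $\Theta$, and their full multiplicities are the orders of these zeros~\cite{GS}. Zeros are always counted with multiplicity. Let $n(\beta_1,\beta_2)$ and $n^D(\beta_1,\beta_2)$ be the numbers of zeros of $\Theta$ and $\Theta^D$ in the strip $\beta_1<\Re z<\beta_2$. They are finite by Lemma~\ref{lDet} below.

A \emph{power function} is a finite sum of terms $r^z(\ln r)^q\varphi(\omega)$ with smooth $\varphi=(\varphi_1,\dots,\varphi_N)$. The numbers $z$ are its \emph{exponents}.

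\section{The Index in Weighted Spaces}\label{secW}

\subsection{Statement of the result}

Call $\beta<2m-1$ \emph{regular} if $\Theta\Theta^D\ne0$ on the line $\Re z=\beta$. For regular $\beta$, put
\begin{align}
\nu(\beta)&=\begin{cases}-\frac12\,n^D(2m-2-\beta,\beta),&\beta\ge m-1,\\[2pt] \phantom{-}\frac12\,n^D(\beta,2m-2-\beta),&\beta\le m-1,\end{cases}\label{eqNu}\\
w(\beta)&=\frac1{2\pi}\big[\arg h(z)\big]_{\beta-\ii\infty}^{\beta+\ii\infty}+\frac1{2\pi}\sum_{i=1}^N\Big[\arg\frac{\delta_i^+(y)}{\delta_i^-(y)}\Big]_{g_{i1}}^{g_{i2}}.\label{eqW}
\end{align}
The brackets denote the increments of continuous arguments along the line and along $\Gamma_i$.

\begin{theorem}\label{thW}
For every regular $\beta$, we have $\ind\bL_\beta=\nu(\beta)-w(\beta)$.
\end{theorem}

The Fredholm property of $\bL_\beta$ is known (Theorem~\ref{thFred}). We need three lemmas.

\begin{lemma}\label{lDet}
Let $M=\sum_{i,\mu}(m_{i\mu}-\mu+1)$. In every strip $\beta_1\le\Re z\le\beta_2$, we have $\Theta^D(z)\ne0$ for large $|\Im z|$, and
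$$
z^{-2M}h(z)\to c_\pm=(-1)^M\prod_{i=1}^N\delta_i^\pm(g_{i1})\,\delta_i^\mp(g_{i2})\qquad\text{as }\Im z\to\pm\infty.
$$
Both assertions are uniform in the strip and locally uniform in any parameter on which the coefficients depend continuously. In particular, $w(\beta)$ is a well-defined integer.
\end{lemma}

\begin{proof}
1. We use a basis given by contour integrals, as in~\cite{CD}. Fix the sign $\pm$ and a side $\gamma=\gamma_{j\sigma}$. Let $\be'$ be the unit vector of $\gamma$ pointing away from the vertex. Write the points of $\overline{K_j}$ as $x_1\be'+x_2\bn$, where $x_1=r\cos\theta$, $x_2=r\sin\theta$, $0\le\theta\le2\omega_j$. Let $A_\gamma$ and $R_\gamma$ be the polynomial $A^\pm$ and the matrix $R^\pm$ at $g_j$, formed with $\be'$ in place of $\be$. For $q=1,\dots,m$, put
$$
U_{\gamma q}=\frac1{2\pi\ii}\oint\frac{\tau^{q-1}(x_1+\tau x_2)^z}{A_\gamma(\tau)}\,d\tau\quad\text{in }K_j,
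$$
and $U_{\gamma q}=0$ in the other angles. The contour lies in the half-plane $\pm\Im\tau>0$ and encloses the roots of $A_\gamma$. The argument of $x_1+\tau x_2$ is continuous in $\theta$ and vanishes at $\theta=0$.

For a homogeneous operator $B$ of order $k$ with constant coefficients,
\begin{equation}\label{eqPow}
B(\partial)(x_1+\tau x_2)^z=(z)_k\,B(\be'+\tau\bn)\,(x_1+\tau x_2)^{z-k},
\end{equation}
where $(z)_k=z(z-1)\cdots(z-k+1)$. By Cauchy's theorem, $U_{\gamma q}\in\mathcal N(z)$. Moreover,
$$
\partial_\theta\arg(\cos\theta+\tau\sin\theta)=\frac{\Im\tau}{|\cos\theta+\tau\sin\theta|^2}.
$$
Hence, at any fixed point with $\theta>0$, the function $U_{\gamma q}$ and its derivatives decay exponentially as $\Im z\to\pm\infty$ in the strip.

2. Consider the matrix $(\mathcal B_{j\sigma\mu}U_{\gamma q}|_{r=1})$, and divide each row by $(z)_{m_{j\sigma\mu}}$. The nonlocal terms, and the local terms on sides other than $\gamma$, are exponentially small. By~\eqref{eqPow} and~\eqref{eqR}, the matrix tends to a block diagonal matrix with blocks $R_\gamma H_\gamma$, where
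$$
(H_\gamma)_{kq}=\frac1{2\pi\ii}\oint\frac{\tau^{k+q-2}}{A_\gamma(\tau)}\,d\tau .
$$
These entries equal $0$ for $k+q\le m$ and $1$ for $k+q=m+1$, so $H_\gamma$ is invertible. For the Dirichlet conditions, $R_\gamma=I$. It follows that, for large $\pm\Im z$, the $U_{\gamma q}$ form a basis of $\mathcal N(z)$ and $\Theta^D(z)\ne0$. It also follows that $z^{-2M}h(z)\to\prod_\gamma\det R_\gamma$.

At $g_{i1}$, we have $\be'=\be$ and $\det R_\gamma=\delta_i^\pm(g_{i1})$. At $g_{i2}$, we have $\be'=-\be$, and the substitution $\tau\mapsto-\tau$ gives $(R_\gamma)_{\mu q}=(-1)^{m_{i\mu}+q-1}R^\mp_{\mu q}(g_{i2})$. Thus the limit is $c_\pm$. The same contours serve for nearby coefficients, which proves uniformity.

Finally, the first bracket in~\eqref{eqW} equals $\arg(c_+/c_-)$ modulo $2\pi$, while the sum of the others equals $-\arg(c_+/c_-)$ modulo $2\pi$.
\end{proof}

\begin{lemma}\label{lSym}
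The zeros of $\Theta^D$, with their multiplicities, are invariant under $z\mapsto2m-2-z$.
\end{lemma}

\begin{proof}
The Dirichlet data of $r^z\varphi$ are obtained from $\varphi^{(\mu-1)}(\pm\omega_j)$ by a triangular matrix, polynomial in $z$, with diagonal entries $\pm1$. Weak solutions of the ordinary differential equations involved are smooth. Hence the model Dirichlet problem has the same Jordan chains as the Fredholm operator functions
$$
\tilde{\mathcal A}_j(z):\mathring W^m(-\omega_j,\omega_j)\to W^{-m}(-\omega_j,\omega_j).
$$
The operator $\mathcal A_j=r^{-2m}\tilde{\mathcal A}_j(r\partial_r)$ is homogeneous of even order and has constant coefficients. It is therefore its own transpose with respect to $dy=r^2\,d(\ln r)\,d\omega$. This means that the transpose of $\tilde{\mathcal A}_j(z)$ is $\tilde{\mathcal A}_j(2m-2-z)$. Transposition preserves eigenvalues and their multiplicities~\cite{GS}.
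\end{proof}

\begin{lemma}[cf.~Theorem~4.1 in~\cite{GurAs}]\label{lJump}
Let $\beta_1<\beta_2$ be regular. Then
\begin{equation}\label{eqJump}
\ind\bL_{\beta_1}=\ind\bL_{\beta_2}+n(\beta_1,\beta_2).
\end{equation}
If $\beta_2\le\beta_1+1$, then
\begin{equation}\label{eqAs}
\{u\in E_{\beta_1}:\ \bL u\in\cH_{\beta_2}\}=E_{\beta_2}\dotplus\eta\mathcal S,
\end{equation}
where $\mathcal S$ is the space of power solutions of $\cL S=0$ with exponents in the strip $\beta_1<\Re z<\beta_2$.
\end{lemma}

\begin{proof}
Subdividing the interval, we may assume $\beta_2\le\beta_1+1$. By~\eqref{eqGain}, the right-hand side of~\eqref{eqAs} is contained in the left-hand side. If $u$ belongs to the left-hand side, then~\eqref{eqGain} shows that Theorem~\ref{thModel} applies to $\eta u$. This proves~\eqref{eqAs}, with $\dim\mathcal S=n(\beta_1,\beta_2)$.

As a map from the space~\eqref{eqAs} to $\cH_{\beta_2}$, the operator $\bL$ thus has index $\ind\bL_{\beta_2}+\dim\mathcal S$. Its kernel is $\ker\bL_{\beta_1}$, and its range is $\cR(\bL_{\beta_1})\cap\cH_{\beta_2}$. By part~1 of Lemma~\ref{lAbs}, its index also equals $\ind\bL_{\beta_1}$.
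\end{proof}

\subsection{Deformation to the Dirichlet problem}

\begin{proof}[Proof of Theorem~\ref{thW}]
1. Put $\mathcal E=\ind\bL_\beta-\nu(\beta)+w(\beta)$. For regular $\beta_1<\beta_2$, Lemma~\ref{lSym} gives
$$
\nu(\beta_1)-\nu(\beta_2)=n^D(\beta_1,\beta_2).
$$
The argument principle and Lemma~\ref{lDet} give
$$
w(\beta_2)-w(\beta_1)=n(\beta_1,\beta_2)-n^D(\beta_1,\beta_2).
$$
Together with~\eqref{eqJump}, this shows that $\mathcal E$ does not depend on $\beta$.

Now let the coefficients depend continuously, in $C^\infty$, on $t\in[0,1]$, with Condition~\ref{cEll} preserved. By Lemma~\ref{lDet}, a number $\beta$ regular for $t_0$ stays regular for nearby $t$. Near $t_0$, the index of $\bL_\beta$ is constant by norm continuity. The number $\nu(\beta)$ is constant by Lemmas~\ref{lDet} and~\ref{lSym} and Rouch\'e's theorem. The number $w(\beta)$ is constant because it is continuous and integer-valued. Hence $\mathcal E$ is invariant under such deformations. Using $t\bB^1$, we may assume that $\bB^1=0$.

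2. We next raise the orders of the boundary operators. Replace one operator $\bB^0_{i\mu}$ of order $k<2m-1$ by $\partial_\be\bB^0_{i\mu}$, and take a regular noninteger $\beta$. The functions $\delta_i^\pm$ and $\Theta^D$ do not change, while $\Theta$ is multiplied by $-(z-k)^2$. Thus $w(\beta)$ increases by $\sgn(\beta-k)$. The index of $\bL_\beta$ increases by that of
\begin{equation}\label{eqDe}
\partial_\be:H_a^{2m-k-1/2}(\Gamma_i)\to H_a^{2m-k-3/2}(\Gamma_i).
\end{equation}

Let $l\in(0,L)$ be arc length on $\Gamma_i$, and put $\varrho=l(L-l)/L$ and $x=\ln\frac l{L-l}$. In the variable $x$, multiplication by $\varrho^{a+1-p}$ identifies $H_a^{p-1/2}(\Gamma_i)$ with $W^{p-1/2}(\mathbb R)$. The operator~\eqref{eqDe} becomes
$$
\frac d{dx}-(\beta-k)\tanh\frac x2 .
$$
It is Fredholm because the coefficient has nonzero real limits. The homogeneous equation and its adjoint have the solutions $(\cosh\frac x2)^{2(\beta-k)}$ and $(\cosh\frac x2)^{-2(\beta-k)}$, so the index is $-\sgn(\beta-k)$. Consequently, $\mathcal E$ does not change, and we may assume that all $m_{i\mu}=2m-1$.

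3. The principal symbol of an operator of order $2m-1$ corresponds to an arbitrary polynomial $B_{i\mu}(y,\be+\tau\bn)$ of degree at most $2m-1$. Since $A^+$ and $A^-$ are coprime, taking the remainders modulo $A^+$ and $A^-$ is a linear isomorphism on these polynomials, smooth in $y$. The principal parts satisfying the Lopatinskii condition therefore correspond exactly to pairs of smooth maps
$$
R^\pm:\overline{\Gamma_i}\to GL(m,\mathbb C).
$$
The arc is contractible and the group is connected. Hence any two such systems can be deformed into each other, the lower-order terms being interpolated linearly. Step~2 also applies to the Dirichlet conditions. Thus $\mathcal E$ has the same value as for the Dirichlet problem for $\bA$.

4. Dividing $\bA$ by a nonvanishing function, we may write its principal symbol as
$$
\prod_{k=1}^m(\xi_2-\tau_k^+(y)\xi_1)(\xi_2-\tau_k^-(y)\xi_1),\qquad\pm\Im\tau_k^\pm>0.
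$$
Remove the lower-order terms linearly, and replace $\tau_k^\pm$ by $(1-t)\tau_k^\pm\pm\ii t$. The coefficients remain smooth, since the symmetric functions of each group of roots are smooth. Proper ellipticity is preserved, and the Dirichlet conditions always satisfy the Lopatinskii condition. We arrive at $\bA=\Delta^m$.

5. The remaining case is classical, and we recall the argument. Take $\beta=m-1$, that is, $a=m$. We have $\tilde{\mathcal A}_j(z)=\prod_{k=0}^{m-1}(\partial_\omega^2+(z-2k)^2)$. For $z=m-1+\ii\lambda$ with real $\lambda$, its Fourier symbol is
$$
(-1)^m\prod_{k=0}^{m-1}|\xi-(m-1-2k)+\ii\lambda|^2 .
$$
Extension by zero and Plancherel's theorem exclude eigenfunctions in $\mathring W^m$. So $\beta$ is regular, and $\nu(\beta)=w(\beta)=0$.

On $\mathring W^m(G)$, the norms of $W^m(G)$ and $H_0^m(G)$ are equivalent, by the Friedrichs inequality on circular arcs. A function in $H_m^{2m}(G)\subset H_0^m(G)$ with zero Dirichlet data lies in $\mathring W^m(G)$. Hence $\bL_{m-1}$ is injective. Every $f\in H_m^0(G)$ is a bounded functional on $\mathring W^m(G)$. The variational solution of $\Delta^mu=f$ lies in $H^0_{-m}(G)\cap W^{2m}_{\rm loc}$, and hence in $E_{m-1}$ by Lemma~\ref{lReg}. Nonzero boundary data are removed by Lemma~\ref{lLift}. Thus $\bL_{m-1}$ is an isomorphism, and $\mathcal E=0$.
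\end{proof}

\section{The Index of the Unbounded Operator}\label{secP}

\subsection{Statement of the main result}

Let $\ell=\lfloor s\rfloor$, and let $\beta\in(\ell-1,\ell)$ be regular. Denote by $\Pi$ the space of functions $\eta P$, where $P=(P_1,\dots,P_N)$ consists of polynomials of degree at most $\ell-1$. Denote by $\Lambda$ the space of boundary data whose $\mu$th component on $\gamma_{j\sigma}$ is $\eta$ times a polynomial in $r$ of degree at most $\ell-1-m_{j\sigma\mu}$. Polynomials of negative degree are zero. With $x_+=\max(x,0)$,
$$
\dim\Pi=\frac{N\ell(\ell+1)}2,\qquad\dim\Lambda=2\sum_{i,\mu}(\ell-m_{i\mu})_+ .
$$
Put
$$
X=E_\beta\dotplus\Pi,\qquad Y=F_\beta\dotplus\Lambda .
$$
By Lemma~\ref{lTaylor}, $X=E_\beta+W^{2m}(G)$, $Y=F_\beta+\cW$, and $\bB:X\to Y$ is bounded. By Theorem~\ref{thFred}, its range has finite codimension and is therefore closed. The \emph{defect} of $\bB$ is
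$$
d=\dim\big(Y/\bB(X)\big).
$$
Lemma~\ref{lDef} below shows that it depends only on $\bB$ and $\ell$.

Let $J:Y\to\Lambda$ be the projection along $F_\beta$. For $u\in W^{2m}(G)$, the element $J\bB u$ records the numbers
\begin{equation}\label{eqJets}
(\partial_\be^k\bB_{i\mu}u)(g_{i1}),\quad(\partial_\be^k\bB_{i\mu}u)(g_{i2}),\qquad0\le k\le\ell-1-m_{i\mu}.
\end{equation}
Define the finite-dimensional space
$$
V=\{J\bB u:\ u\in W^{2m}(G),\ \bB u=0\text{ outside }\overline{\cO_{\varkappa_2}(\cK)}\}.
$$

\begin{theorem}\label{thMain}
Let Conditions~\ref{cEll} and~\ref{cB2} hold, and let $0\le s<2m$. Choose $\beta$ so that
\begin{equation}\label{eqBeta}
s-1<\beta<\ell,\qquad\Theta(z)\Theta^D(z)\ne0\quad\text{for }s-1<\Re z\le\beta .
\end{equation}
Then $\bP$ is Fredholm, and
\begin{equation}\label{eqMain}
\ind\bP=\nu(\beta)-w(\beta)+\frac{N\ell(\ell+1)}2-2\sum_{i,\mu}(\ell-m_{i\mu})_++d .
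\end{equation}
If $\bB^0$ is normal, then
\begin{equation}\label{eqMainN}
\ind\bP=\nu(\beta)-w(\beta)+\frac{N\ell(\ell+1)}2-\dim V .
\end{equation}
If, in addition, $J\bB^2u$ depends only on $u|_{G_\rho}$, then $\dim V$ is the rank of the family of functionals~\eqref{eqJets} on $W^{2m}(G)$.
\end{theorem}

\begin{remark}
The operator $\bA$ enters~\eqref{eqMain} only through its principal symbol on $\partial G$. In particular, the formula contains Theorem~2.1 of~\cite{GurSt} on lower-order terms.
\end{remark}

\subsection{The defect of the boundary operator}

\begin{lemma}\label{lDef}
The number $d$ is the same for all regular $\beta\in(\ell-1,\ell)$.
\end{lemma}

\begin{proof}
1. Let $X_p,Y_p$ ($p=1,2$) correspond to two such numbers $\beta_1<\beta_2$. We construct an operator $\mathbf R$, bounded from $Y_p$ to $X_p$ for both $p$, such that $\mathbf T=I-\bB\mathbf R$ is bounded from $Y_1$ to $Y_2$.

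On a side $\gamma=\gamma_{j\sigma}$, write the local part of $\mathcal B_{j\sigma\mu}$ as
$$
\sum_{k=0}^{2m-1}b_{\mu k}\,\partial_r^{m_\mu-k}\partial_\bn^k,\qquad m_\mu=m_{j\sigma\mu},\quad b_{\mu k}=0\text{ for }k>m_\mu .
$$
By the Lopatinskii condition, $(b_{\mu k})$ has rank $m$. Let $(b'_{k\mu})$ be a right inverse. For $0\le k\le2m-2$, the operator
$$
\partial_r:H_a^{2m-k-1/2}(\gamma)\to H_a^{2m-k-3/2}(\gamma)
$$
is an isomorphism, since in the variable $x=\ln r$ it becomes $d/dx+\beta-k$. Its inverse is $\int_0^r$ if $\beta>k$ and $-\int_r^\infty$ if $\beta<k$. So it is given by the same formula for $\beta_1$ and $\beta_2$. Negative powers of $\partial_r$ refer to these inverses.

Given $\psi\in Y_p$, put $\psi'=\eta(\psi-J\psi)$, and on each side put
$$
c_k=\sum_\mu b'_{k\mu}\,\partial_r^{k-m_\mu}\psi'_\mu .
$$
Part~1 of Lemma~\ref{lLift} gives $U$ with Cauchy data $c_k$ that vanishes near the rays carrying the nonlocal terms. Then $\{\mathcal B_{j\sigma\mu}U\}=\psi'$. Set $\mathbf R\psi=\eta U$. We have $\bB^2\mathbf R\psi=0$. By~\eqref{eqGain}, $\mathbf T-J$ is bounded from $Y_1$ to $F_{\beta_1+1}\subset F_{\beta_2}$, as required.

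2. Since $Y_2$ is dense in $Y_1$, restriction embeds the annihilator of $\bB(X_1)$ into that of $\bB(X_2)$. Conversely, if $\phi\in Y_2^*$ annihilates $\bB(X_2)$, then $\phi=\phi\circ\mathbf T$ extends continuously to $Y_1$. The extension annihilates $\bB(X_1)$, because $X_2$ is dense in $X_1$. The two annihilators thus have equal dimensions.
\end{proof}

\begin{lemma}\label{lNormal}
If $\bB^0$ is normal, then $d=\dim\Lambda-\dim V$. If, in addition, $J\bB^2u$ depends only on $u|_{G_\rho}$, then $V=J\bB(W^{2m}(G))$.
\end{lemma}

\begin{proof}
We adapt the two-step lifting from Lemma~3.4 of~\cite{GurSt}. Let $Y_0\supset\Lambda$ consist of the elements of $Y$ vanishing outside $\overline{\cO_{\varkappa_2}(\cK)}$.

For $\psi\in F_\beta$, part~2 of Lemma~\ref{lLift} gives $v\in E_\beta$ with $\bB^0v=\psi$, $\bB^1v=0$, and $v=0$ on $G_\rho$. By Condition~\ref{cB2},
\begin{equation}\label{eqLift}
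\bB v-\psi=\bB^2v\in Y_0 .
\end{equation}
Hence $Y=\bB(X)+Y_0$. If $\psi\in F_\beta\cap Y_0$, we may take $\supp v\subset\cO_{\varkappa_1}(\cK)$, and then $\bB v=\psi$. So the kernel of $J|_{Y_0}$ lies in $\bB(X)$. It follows that
$$
Y/\bB(X)\cong Y_0/(Y_0\cap\bB(X))\cong\Lambda/J(Y_0\cap\bB(X)).
$$

Clearly, $V\subset J(Y_0\cap\bB(X))$. Conversely, let $u=\eta P+v\in X$, where $v\in E_\beta$, and let $\bB u\in Y_0$. Take a smooth function $\eta'$ equal to $1$ near $\cK$ and having sufficiently small support. Then $u-\eta'v\in W^{2m}(G)$ and $\bB(\eta'v)\in F_\beta\cap Y_0$. Therefore $J\bB u=J\bB(u-\eta'v)\in V$. This proves the first assertion.

For the second, take $u\in W^{2m}(G)$ and use~\eqref{eqLift} with $\psi=\bB u-J\bB u$. Then $\bB(u-v)\in Y_0$ and $J\bB v=J\bB^2v=0$. Hence $J\bB u\in J(Y_0\cap\bB(X))=V$.
\end{proof}

\subsection{The structure of generalized solutions}

\begin{lemma}\label{lDom}
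If $\beta$ satisfies~\eqref{eqBeta}, then
$$
\Dom(\bP)=\{u\in X:\ \bB u=0,\ \bA u\in L_2(G)\}.
$$
\end{lemma}

\begin{proof}
By part~1 of Lemma~\ref{lPower}, $X\subset W^s(G)\cap W^{2m}_{\rm loc}$. It remains to show that every $u\in\Dom(\bP)$ lies in $X$. Note that
$$
\bL u=\{\bA u,-\bB^2u\}\in L_2(G)\times\cW .
$$
Choose regular noninteger numbers $\beta_0<-1<\beta_1<\dots<\beta_p=\beta$ with steps at most $1$. We prove by induction that $u\in\Pi+E_{\beta_k}$. For $k=0$, Lemmas~\ref{lTaylor} and~\ref{lReg} give $u\in E_{\beta_0}$.

Suppose that $u=\eta P+v$ with $\eta P\in\Pi$ and $v\in E_{\beta_k}$. Then $v\in W^s(G)$ and $\bL v\in(L_2(G)\times\cW)\cap\cH_{\beta_k}$. By Lemma~\ref{lTaylor}, the boundary components of $\bL v$ are, modulo $F_{\beta_{k+1}}$, combinations of $\eta r^{q-m_{j\sigma\mu}}$ with integer $q<\beta_{k+1}$. Membership in $F_{\beta_k}$ excludes $q<\beta_k$. Thus
$$
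\bL v\equiv\{0,\ c_{j\sigma\mu}\eta r^{q-m_{j\sigma\mu}}\}\pmod{\cH_{\beta_{k+1}}},
$$
where $q$ is the integer in $(\beta_k,\beta_{k+1})$. If there is no such integer, we take $c=0$ and $Z=0$ below.

Let $U(z)\in\mathcal N(z)$ have coordinates $\mathcal M(z)^{-1}c$, and put
$$
Z=\operatorname*{res}_{z=q}\frac{U(z)}{z-q}.
$$
This is a power function with exponent $q$, and $\cL Z=\{0,c_{j\sigma\mu}r^{q-m_{j\sigma\mu}}\}$. We have $\eta Z\in E_{\beta_k}$, and~\eqref{eqGain} gives $\bL(v-\eta Z)\in\cH_{\beta_{k+1}}$. By~\eqref{eqAs},
$$
v=\eta(Z+S)+v',\qquad v'\in E_{\beta_{k+1}},
$$
with a power solution $S$.

Each exponent of $Z+S$ is an integer or a zero of $\Theta$, and its real part is less than $\beta_{k+1}\le\beta$. By~\eqref{eqBeta}, this real part is at most $s-1$. Choose $s'\in[0,s]$ such that $s'<\beta_{k+1}+1$ and all these real parts are at most $s'-1$. By part~1 of Lemma~\ref{lPower}, $\eta(Z+S)=v-v'\in W^{s'}(G)$. By part~2, $\eta(Z+S)\in\Pi$. This completes the induction.
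\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
1. By Theorem~\ref{thFred}, the operators
$$
\{\bA,\ \bB^0+\bB^1+t\bB^2\}:X\to H_a^0(G)\times Y,\qquad0\le t\le1,
$$
are Fredholm, so they have a common index. At $t=0$, the operator is obtained from $\bL_\beta$ by adding $\Pi$ to the domain and $\Lambda$ to the target. The common index is therefore $\ind\bL_\beta+\dim\Pi-\dim\Lambda$.

Let $\bQ:\{u\in X:\bB u=0\}\to H_a^0(G)$ be the restriction of $\bA$. By part~2 of Lemma~\ref{lAbs}, it is Fredholm, and
\begin{equation}\label{eqQ}
\ind\bQ=\ind\bL_\beta+\dim\Pi-\dim\Lambda+d .
\end{equation}

2. Lemma~\ref{lDom} gives $\ker\bP=\ker\bQ$ and $\cR(\bP)=\cR(\bQ)\cap L_2(G)$. Since $a>0$, the embedding $L_2(G)\subset H_a^0(G)$ is continuous and dense. Hence $\cR(\bP)$ is closed, and it has the same codimension as $\cR(\bQ)$ by part~1 of Lemma~\ref{lAbs}.

The operator $\bQ$ has closed range and finite-dimensional kernel, and $X$ embeds continuously in $L_2(G)$. Therefore,
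$$
\|u\|_X\le c\big(\|\bQ u\|_{H_a^0(G)}+\|u\|_{L_2(G)}\big)\qquad(u\in X,\ \bB u=0).
$$
With Lemma~\ref{lDom}, this shows that $\bP$ is closed. Thus $\bP$ is Fredholm and $\ind\bP=\ind\bQ$. Now~\eqref{eqQ} and Theorem~\ref{thW} give~\eqref{eqMain}. The remaining assertions follow from Lemma~\ref{lNormal}.
\end{proof}

\section{Perturbations Preserving the Index}\label{secPert}

\subsection{Stability criteria}

A \emph{nonlocal perturbation} is an operator $\bC=\bC^1+\bC^2$, where $\bC^1$ is a sum of terms~\eqref{eqB1} and $\bC^2$ satisfies Condition~\ref{cB2} with the same $\varkappa_1,\varkappa_2$ as $\bB^2$. Let $\bP_t$, $\bL_{\beta,t}$, $\Theta_t$, $n_t$, and $d(t)$ correspond to $\bB+t\bC$, $t\in\mathbb C$. The function $\Theta_t(z)$ is a polynomial in $t$.

\begin{theorem}\label{thStab}
Let $0\le s<2m$, and let $\mathcal U\subset\mathbb C$ be open and connected. Then $\ind\bP_t$ is constant on $\mathcal U$ if and only if both of the following hold:
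\begin{enumerate}
\item[\rm(a)] the zeros of $\Theta_t$ on the line $\Re z=s-1$, with their multiplicities, do not depend on $t\in\mathcal U$;
\item[\rm(b)] the defect $d(t)$ does not depend on $t\in\mathcal U$.
\end{enumerate}
For $\mathcal U=\mathbb C$, condition {\rm(a)} means that $\Theta_t\equiv\Theta_0$. For normal $\bB^0$, condition {\rm(b)} means that $\dim V$ does not depend on $t$.
\end{theorem}

\begin{theorem}\label{thAll}
Let $\max m_{i\mu}<s<2m$. The index of $\bP_t$ is constant near $t=0$ for every nonlocal perturbation $\bC$ if and only if $d=0$ and $\Theta$ has no zeros on the line $\Re z=s-1$.
\end{theorem}

Both proofs use the following description of the jump of the index.

\begin{lemma}\label{lLocal}
Let $\beta$ satisfy~\eqref{eqBeta} for $t=t_0$. In some disk centered at $t_0$,
\begin{equation}\label{eqLocal}
\ind\bP_t-\ind\bP_{t_0}=n_t(s-1,\beta)+d(t)-d(t_0).
\end{equation}
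In this disk, $d(t)\le d(t_0)$, and $d(t)$ is constant for $t\ne t_0$.
\end{lemma}

\begin{proof}
For $t$ near $t_0$, the number $\beta$ is regular and $\ind\bL_{\beta,t}$ is constant. By Lemma~\ref{lDef}, $d(t)$ can be computed with this $\beta$. So Theorem~\ref{thKato} gives the assertions about $d(t)$. For a given $t$, choose $\beta'<\beta$ satisfying~\eqref{eqBeta} for that $t$. By~\eqref{eqJump}, $\ind\bL_{\beta',t}=\ind\bL_{\beta,t}+n_t(s-1,\beta)$. Substitution in~\eqref{eqQ} gives~\eqref{eqLocal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thStab}]
1. Suppose that (a) holds, and fix $t_0\in\mathcal U$ and $\beta$ as in Lemma~\ref{lLocal}. Choose $\beta_-<s-1$ such that all zeros of $\Theta_{t_0}$ with $\beta_-\le\Re z\le\beta$ lie on the line $\Re z=s-1$. By Lemma~\ref{lDet} and Rouch\'e's theorem, $n_t(\beta_-,\beta)$ is constant near $t_0$. By (a), all these zeros remain on the line, so $n_t(s-1,\beta)=0$. Hence, by~\eqref{eqLocal}, the index is constant on $\mathcal U$ if and only if (b) holds.

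2. Suppose that (a) fails. Then, at some point $z_0$ of the line, the order of vanishing of some $\Theta_{t_0}$, $t_0\in\mathcal U$, exceeds the minimum $k$ of these orders over $\mathcal U$. The holomorphic function $f(t,z)=(z-z_0)^{-k}\Theta_t(z)$ satisfies
$$
f(t_0,z_0)=0,\qquad f(\cdot,z_0)\not\equiv0,\qquad f(t_0,\cdot)\not\equiv0 .
$$
Take $z_1\ne z_0$ on the line and close to $z_0$, so that $f(t_0,z_1)\ne0$. By Hurwitz's theorem, $f(t_1,z_1)=0$ for some $t_1\ne t_0$ close to $t_0$. By Lemma~\ref{lLocal}, $d(t)$ is constant near $t_1$.

Now let $z_2\to z_1$ with $\Re z_2>s-1$. Since $f(\cdot,z_1)\not\equiv0$, Hurwitz's theorem gives $t_2\to t_1$ with $f(t_2,z_2)=0$. Formula~\eqref{eqLocal}, centered at $t_1$, yields $\ind\bP_{t_2}>\ind\bP_{t_1}$. So the index is not constant.

3. Let (a) hold with $\mathcal U=\mathbb C$. If $\Re z=s-1$ and $\Theta_0(z)\ne0$, then the polynomial $t\mapsto\Theta_t(z)$ has no roots and is therefore constant. By analyticity in $z$, we obtain $\Theta_t\equiv\Theta_0$. The converse is obvious. The last assertion follows from Lemma~\ref{lNormal}.
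\end{proof}

\begin{proof}[Proof of Theorem~\ref{thAll}]
If $d=0$ and the line contains no zeros, the same holds for small $t$, by Lemmas~\ref{lLocal} and~\ref{lDet}. Then Theorem~\ref{thStab} applies.

Let $d>0$. Since $\cW$ is dense in $Y$, there is $\psi\in\cW\setminus\bB(X)$. Since $\cR(\bP)$ has finite codimension, the functions of $\Dom(\bP)$ cannot all vanish on $G\setminus\overline{\cO_{\varkappa_1}(\cK)}$. Choose $u_0\in\Dom(\bP)$ and a point $y_0$ of this set with $u_0(y_0)=1$. Put $\bC u=u(y_0)\psi$, decreasing $\rho$ if necessary. For $t\ne0$, the range of $\bB+t\bC$ is $\bB(X)\dotplus\mathbb C\psi$. So (b) fails in every disk centered at $0$.

Let $\Theta(z_0)=0$ and $\Re z_0=s-1$. Fix $j,\sigma,\mu$, and consider the functionals
$$
U\mapsto\partial^\alpha U_k(y),\qquad|\alpha|=m_{j\sigma\mu},\quad y\in K_k,\quad|y|=1,\quad k=1,\dots,N .
$$
An element of $\mathcal N(z_0)$ annihilated by all of them consists of polynomials of degree at most $m_{j\sigma\mu}-1<\Re z_0$, and is therefore zero. Thus these functionals span the dual of $\mathcal N(z_0)$. Each of them is produced by a term~\eqref{eqB1} in which $\Omega$ is a rotation. We can therefore choose $\bC=\bC^1$ so that $\Theta_t(z_0)=\det(\mathcal M(z_0)+tI)$. Then (a) fails in every disk centered at $0$.
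\end{proof}

\begin{corollary}\label{corC}
Suppose that the coefficients of order $m_{i\mu}$ in $\bC^1_{i\mu}$ vanish on $\cK$. Then $\ind\bP_t$ is constant outside a discrete subset of $\mathbb C$ and is larger on that subset. The subset is empty if, in addition, $\bB^0$ is normal, $J\bB^2u$ depends only on $u|_{G_\rho}$, and $J\bC u=0$ for all $u\in W^{2m}(G)$.
\end{corollary}

\begin{proof}
Here $\Theta_t\equiv\Theta_0$, so $\ind\bP_t-d(t)$ is constant by~\eqref{eqMain}, and Lemma~\ref{lLocal} gives the first assertion. Under the additional assumptions, the functionals~\eqref{eqJets} do not depend on $t$, and the last part of Theorem~\ref{thMain} applies.
\end{proof}

\begin{remark}
In Theorem~3.1 of~\cite{GurSt}, one has $s=m$, the system $\bB^0$ is normal, and the unperturbed conditions contain no term $\bB^2$. The vanishing conditions imposed there imply the remaining hypotheses of Corollary~\ref{corC}, so that theorem is a special case. If $s<1+\min m_{i\mu}$, then $\Lambda=\{0\}$, and the hypotheses involving $J$ hold automatically.
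\end{remark}

\subsection{Examples}

Let $N=2$. For $\bA=\Delta$, $s=1$, and $\bB^0u=u|_{\Gamma_i}$, we have $\delta_i^\pm=1$ and $\Theta^D=\pm\prod_jz^{-1}\sin2\omega_jz$. Hence, for small $\beta>0$,
$$
\ind\bP=2-\dim V-\frac1{2\pi}[\arg h]_{\beta-\ii\infty}^{\beta+\ii\infty}.
$$

\begin{example}
Two families are considered in~\cite{GurIn}, where it is proved that $\ind\bP_t<\ind\bP_0$ for small $t\ne0$. The first is
$$
u-(1+t)\,u\circ\Omega_1=0\ \text{ on }\Gamma_1,\qquad u-(1-t)\,u\circ\Omega_2=0\ \text{ on }\Gamma_2,
$$
where $\Omega_i(\Gamma_i)\subset G$ and $\Omega_i$ rotates $\Gamma_i$ onto the bisector near each $g_j$. In the basis $\cos z\omega$, $z^{-1}\sin z\omega$, we find $h=\prod_j(1-1/\cos\omega_jz)$. Each factor is even, and its only zero on the imaginary axis is a double zero at the origin. By the argument principle, each factor contributes $2\pi$. The functionals~\eqref{eqJets} are $\mp t\,u(g_j)$. Thus $\ind\bP_0=0$, and $\ind\bP_t=-2$ for all $t\ne0$.

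The second family is $u+t\,u\circ\Omega=0$ on $\Gamma_1$ and $u=0$ on $\Gamma_2$, where $\Omega$ is a diffeomorphism with $\overline{\Omega(\Gamma_1)}\subset G$. Here $h=1$, and $\dim V=4$ for $t\ne0$. Again $\ind\bP_t=-2$ for all $t\ne0$.
\end{example}

\begin{example}
A single nonlocal term can produce an arbitrarily large index of either sign. Add to the Dirichlet condition on $\Gamma_1$, near $g_1$, the term $-b(\zeta u)\circ\Omega$. Let $\Omega$ be the rotation onto the bisector composed with a homothety of ratio $\chi\ne1$. Then
$$
\dim V=2,\qquad h(z)=1-\frac{b\chi^z}{2\cos\omega_1z}.
$$
Let $b=2\cosh\omega_1\lambda_0$, where $\lambda_0>0$ and $\lambda_0\ln\chi\notin2\pi\mathbb Z$. The curve $h(\ii\lambda)$, $\lambda\in\mathbb R$, avoids zero. It crosses the negative half-axis exactly when $|\lambda|<\lambda_0$ and $\lambda\ln\chi\in2\pi\mathbb Z$, always in the direction given by $\sgn\ln\chi$. Therefore,
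$$
\ind\bP=-\sgn(\ln\chi)\Big(2\Big\lfloor\frac{\lambda_0|\ln\chi|}{2\pi}\Big\rfloor+1\Big).
$$
\end{example}

\begin{example}
Neither of the two assumptions on $\bB$ in Corollary~\ref{corC} can be dropped. Take $y_0\in\Gamma_2$, $y_1\in G$, and $0\le\psi\in C_0^\infty(\Gamma_2)$ with $\psi(y_0)=1$. The perturbation $u(y_1)\psi$ vanishes near $\cK$.

First let $\bA=\Delta^2$ and $s=2$, with the nonnormal conditions
$$
\partial_\be u+t\,u(y_1)\psi=0,\qquad\partial_\bn u=0 .
$$
Integration over $\partial G$ gives $\Dom(\bP_t)=\{u\in\Dom(\bP_0):u(y_1)=0\}$ for $t\ne0$. Since $1\in\Dom(\bP_0)$, the index drops by one. In particular, for nonnormal systems the term $d$ in~\eqref{eqMain} cannot be expressed through data near $\cK$.

Next let $\bA=\Delta$ and $s=1$, with
$$
u+u(y_0)\eta_1=0\ \text{ on }\Gamma_1,\qquad u+t\,u(y_1)\psi=0\ \text{ on }\Gamma_2,
$$
where $\eta_1$ is the part of $\eta$ supported near $g_1$ and $\varkappa_1$ is small. The functionals~\eqref{eqJets} span $u(g_1)$, $u(g_2)$, and $u(y_0)$. In the definition of $V$, they are subject to $u(y_0)=-t\,u(y_1)$. So $\ind\bP_0=0$, and $\ind\bP_t=-1$ for $t\ne0$.
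\end{example}

\appendix
\section{Appendix}

\subsection{Facts on Function Spaces}

\begin{lemma}[Lemmas~4.9 and~4.11 in~\cite{Kon}; Lemmas~A.2 and~A.3 in~\cite{GurSt}]\label{lTaylor}
Let $a>0$ and $k\ge1$. Every $u\in W^k(G)$ has the form $\eta P+v$, where $P$ consists of the Taylor polynomials of degree $k-2$ at the points of $\cK$ and $v\in H_a^k(G)$. Both terms depend continuously on $u$. The same holds for $W^{k-1/2}(\Gamma_i)$ and $H_a^{k-1/2}(\Gamma_i)$.
\end{lemma}

\begin{lemma}\label{lPower}
Let $0\le s<2m$.
\begin{enumerate}
\item If $\beta>s-1$, then $E_\beta\subset W^s(G)$ continuously.
\item Let $U$ be a power function whose exponents satisfy $\Re z\le s-1$. If $\eta U\in W^s(G)$, then $U$ consists of polynomials of degree at most $s-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\|u\|_{E_\beta}=1$. By a dyadic partition of unity, write $u=\sum_{k\ge0}u_k$, where $u_k$ is supported at distance of order $2^{-k}$ from $\cK$. Then $\|u_k\|_{L_2}\le c2^{-k(\beta+1)}$ and $\|u_k\|_{W^{2m}}\le c2^{k(2m-\beta-1)}$. Interpolation gives $\|u_k\|_{W^s}\le c2^{k(s-\beta-1)}$, which is summable.

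2. Let $Q=K_j\cap\{1<r<2\}$, and let $|\cdot|_{s,Q}$ be the seminorm of order $s$ in $W^s(Q)$. By scaling,
$$
|e^{(s-1)t}U_j(e^{-t}\,\cdot)|_{s,Q}=|U_j|_{s,e^{-t}Q}\to0\qquad\text{as }t\to+\infty .
$$
The function of $t$ inside the first seminorm takes values in a finite-dimensional space. It is a combination of the functions $t^qe^{(s-1-z)t}$ with $\Re(s-1-z)\ge0$. Such a combination tends to zero only if it vanishes identically. Apply this in the quotient by the kernel of the seminorm. We get $|U_j|_{s,e^{-t}Q}=0$ for all $t$, so $U_j$ is a polynomial. The bound on the exponents bounds its degree.
\end{proof}

\begin{lemma}[cf.~Lemma~8.1 in~\cite{GurSob}]\label{lLift}
\leavevmode
\begin{enumerate}
\item For $c_k\in H_a^{2m-k-1/2}(\gamma_{j\sigma})$, $0\le k\le2m-1$, there is $U\in H_a^{2m}(K_j)$ with $\partial_\bn^kU|_{\gamma_{j\sigma}}=c_k$ that vanishes outside a prescribed thin angle adjoining $\gamma_{j\sigma}$. It is given by a linear operator independent of $a$ and bounded for every $a$.
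\item Let $\bB^0$ be normal and $\psi\in F_\beta$. There is $v\in E_\beta$, supported in a prescribed neighborhood of $\supp\psi$ in $\overline G$, with $\bB^0v=\psi$ and $\bB^1v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Split the data by a dyadic partition of unity in $r$, and scale each piece to unit size. Apply a fixed extension operator~\cite{LM} whose values are supported in a thin rectangle along the side. Then scale back and sum. The supports have bounded overlap, and the weight is comparable to a constant on each of them.

2. Set to zero the normal derivatives whose orders are not among the $m_{i\mu}$. By normality, the equations $\bB^0v=\psi$ determine the others successively, as differential expressions in $\psi$. These Cauchy data lie in $H_a^{2m-k-1/2}(\Gamma_i)$ and are supported in $\supp\psi$. Extend them by part~1 near $\cK$ and into a thin collar elsewhere, avoiding the curves that carry $\bB^1$. Finally, multiply by a cutoff equal to $1$ near $\supp\psi$. This does not change the Cauchy data.
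\end{proof}

\subsection{Facts on Nonlocal Problems in Weighted Spaces}

\begin{theorem}[Theorem~6.1 in~\cite{GurSob}; see also~\cite{Sk86}]\label{thFred}
Let $a=2m-1-\beta>0$, and let $\tilde\cL$ have no eigenvalues on the line $\Re z=\beta$. Then
$$
\{\bA,\bB\}:E_\beta\to H_a^0(G)\times(F_\beta+\cW)
$$
is Fredholm. Here $F_\beta+\cW$ is a finite-dimensional extension of $F_\beta$, by Lemma~\ref{lTaylor}. In particular, $\bL_\beta$ is Fredholm.
\end{theorem}

\begin{theorem}[Theorem~2.2 in~\cite{GurAng}; see also~\cite{Sk90,Sk10}]\label{thModel}
Let $\beta_1<\beta_2$ and $a_p=2m-1-\beta_p$. Suppose that $\tilde\cL$ has no eigenvalues on the lines $\Re z=\beta_1,\beta_2$. Let $U_j\in H_{a_1}^{2m}(K_j)$, $\mathcal A_jU_j\in H_{a_2}^0(K_j)$, and $\mathcal B_{j\sigma\mu}U\in H_{a_2}^{2m-m_{j\sigma\mu}-1/2}(\gamma_{j\sigma})$. Then $U-S\in\prod_jH_{a_2}^{2m}(K_j)$ for some power solution of $\cL S=0$ with exponents in the strip $\beta_1<\Re z<\beta_2$. The dimension of the space of these solutions is the sum of the full multiplicities of the eigenvalues in the strip.
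\end{theorem}

\begin{lemma}[cf.~Lemma~2.3 in~\cite{GurGen}]\label{lReg}
If $u\in W^{2m}_{\rm loc}\cap H^0_{-1-\beta}(G)$ and $\bL u\in\cH_\beta$, then $u\in E_\beta$.
\end{lemma}

\begin{proof}
Scale the sets $K_j\cap\{2^{-k-1}<r<2^{-k}\}$ to unit size. The local elliptic estimate for $\{\bA,\bB^0\}$ bounds the $W^{2m}$ norm of $u$ there by the norms of $\bL u$ and $\bB^1u$ and the $L_2$ norm of $u$ on larger rings. The term $\bB^1u$ involves $u$ only on compact subsets of the open angles. By the interior estimate, it is bounded by the $L_2$ norms of $\bA u$ and $u$ on still larger rings. The constants, and the ratios of the radii of these rings, do not depend on large $k$. Multiplying the squared estimates by $2^{2k\beta}$ and summing gives the result.
\end{proof}

\subsection{Facts on Fredholm Operators}

\begin{lemma}\label{lAbs}
Let $X,Y,Z$ be Banach spaces.
\begin{enumerate}
\item If $Z_0\subset Z$ is a closed subspace of finite codimension and $Z'\subset Z$ is a dense subspace, then $\dim Z'/(Z'\cap Z_0)=\dim Z/Z_0$.
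\item If a bounded operator $\{A,B\}:X\to Z\times Y$ is Fredholm, then so is $A|_{\ker B}:\ker B\to Z$, and its index is $\ind\{A,B\}+\codim B(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part~1, the image of $Z'$ in the finite-dimensional space $Z/Z_0$ is dense, so it is the whole space. In part~2, the two operators have the same kernel, and the sequence
$$
0\to Z/A(\ker B)\to(Z\times Y)/\cR(\{A,B\})\to Y/B(X)\to0
$$
is exact.
\end{proof}

\begin{theorem}[Theorems~5.22 and~5.31 in Chap.~4 of~\cite{Kato}]\label{thKato}
Let $B,C:X\to Y$ be bounded operators between Banach spaces, and let $\codim\cR(B)<\infty$. Then, for small $t\ne0$, the number $\codim\cR(B+tC)$ is constant and does not exceed $\codim\cR(B)$.
\end{theorem}

\end{document}
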